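\documentclass[12pt,leqno]{amsart}
\usepackage{amsthm,amssymb,amstext}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\moduli}{\mathcal{M}}
\newcommand{\tiles}{\mathcal{T}}
\newcommand{\widim}{\mathrm{Widim}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\area}{\mathrm{Area}}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title{Uncomputable mean dimensions of Brody curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Brody curves in a projective manifold form a compact dynamical system, and Gromov proposed to determine its mean dimension. An exact formula is known for the projective space. We show that the general problem has no algorithmic solution. There is a smooth projective surface, defined over the Gaussian rationals, for which the mean dimension is not a computable number. For projective embeddings of the product of an elliptic curve and a line we find all the values: up to a computable scale, they are exactly the positive right recursively enumerable numbers. Moreover no algorithm estimates the mean dimension within a fixed factor. The proof constructs K\"ahler metrics whose fast Brody curves are forced to spell out Wang tilings.
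\end{abstract}

\maketitle

\section{Values of the mean dimension} \label{section: values}

Write $z=x+iy$ for the coordinate of $\C$. Let $Y$ be a compact complex manifold with a Hermitian form $\omega$. For a holomorphic map $f:\C\to Y$ we define $|df|_\omega\geq 0$ by $f^*\omega=|df|_\omega^2\,dxdy$, and we call $f$ a \textbf{Brody curve} \cite{Brody} if $|df|_\omega\leq 1$ everywhere. Brody curves form a compact space $\moduli(Y,\omega)$ on which $\C$ acts by translations. Gromov \cite{Gromov} attached to this action its \textbf{mean dimension} $\dim(\moduli(Y,\omega):\C)$, the number of real parameters of a Brody curve per unit area of the plane.

A submanifold $X\subset\C P^N$ carries the Fubini--Study form
\[ \omega_{\FS}=dd^c\log(|Z_0|^2+\dots+|Z_N|^2),\qquad dd^c:=\frac{i}{2\pi}\partial\bar\partial. \]
For this form we write simply $|df|$ and $\moduli(X)$, and we let $\moduli_\lambda(X)$ be the space of curves with $|df|\leq\lambda$. Rescaling the plane gives $\dim(\moduli_\lambda(X):\C)=\lambda^2\dim(\moduli(X):\C)$.

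Matsuo--Tsukamoto \cite{MT} and Tsukamoto \cite{T-formula} proved
\begin{equation} \label{eq: known formula}
 \dim(\moduli(\C P^N):\C)=2(N+1)\rho(\C P^N),
\end{equation}
where $\rho(\C P^N)$ is the largest mean value of $|df|^2$ for a Brody curve. For $N=1$, Tsukamoto \cite{T-deformation} conjectured that an elliptic function is extremal and that
\[ \rho(\C P^1)=\frac{2\pi}{\sqrt3}\left(\int_1^\infty\frac{dx}{\sqrt{x^3-1}}\right)^{-2}=0.615\dots. \]
This suggests that the mean dimension of any projective manifold might be a classical constant, obtained from its compact curves.

\begin{problem}[\textbf{Main problem}] \label{problem: main}
Compute $\dim(\moduli(X):\C)$ from the equations of a projective manifold $X$. Which numbers occur?
\end{problem}

We show that the first task is impossible, already for surfaces. For these surfaces we answer the second question completely.

A real number is \textbf{computable} if an algorithm approximates it to any prescribed accuracy. It is \textbf{right recursively enumerable} if it is the infimum of a sequence of rational numbers listed by an algorithm. The second class is strictly larger. For example it contains $1-\sum 2^{-j}$, the sum being over the indices $j\geq 1$ of the programs that halt.

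Let $E$ be the elliptic curve $v^2=u^3-u$, and set
\[ S:=E\times\C P^1. \]
By a \textbf{model} of $S$ we mean the image $X\subset\C P^N$ of an embedding $\Phi$ of $S$ defined over $\Q(i)$. A model is specified by finitely many integers. Let $\varpi:=2\int_0^1(1-x^4)^{-1/2}dx$ be the lemniscate constant.

\begin{theorem}[\textbf{Main theorem}] \label{thm: main}
For every right recursively enumerable $h\in[0,1]$ there are a model $X$ of $S$ and an algebraic number $\alpha>0$ with
\begin{equation} \label{eq: main}
 \dim(\moduli(X):\C)=\frac{\alpha\pi}{\varpi^2}\,(1+h).
\end{equation}
In particular $\dim(\moduli(X):\C)$ is not computable for some model $X$. A positive number is equal to $\dim(\moduli_\lambda(X):\C)$ for some model $X$ and some computable $\lambda>0$ if and only if it is right recursively enumerable.
\end{theorem}

Even a rough estimate is out of reach.

\begin{theorem} \label{thm: no estimate}
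Let $C>1$. No algorithm assigns to each model $X$ of $S$ a rational number $r$ satisfying $r\leq\dim(\moduli(X):\C)\leq Cr$.
\end{theorem}

The surface $S$ contains elliptic curves in abundance. Nevertheless they can account for an arbitrarily small part of the mean dimension.

\begin{theorem} \label{thm: periodic}
For every $\eta>0$ there is a model $X$ of $S$ with $\dim(\moduli(X):\C)>0$ such that every lattice $\Gamma\subset\C$ satisfies
\[ \dim\{f\in\moduli(X)\mid f\text{ is $\Gamma$-periodic}\}\leq\eta\,\dim(\moduli(\C P^N)\cap\moduli(X):\C)\,\area(\C/\Gamma)+4. \]
Here $\moduli(\C P^N)\cap\moduli(X)=\moduli(X)$ is regarded as a subsystem of $\moduli(\C P^N)$, and the left-hand side is the topological dimension.
\end{theorem}

Let us place these results among earlier ones. Gromov \cite{Gromov} bounded the mean dimension from above by sampling curves on a lattice, following Eremenko \cite{Eremenko}. Tsukamoto \cite{T-moduli} brought the energy into this bound, and in \cite{T-deformation} he obtained lower bounds by deforming elliptic curves. The formula (\ref{eq: known formula}) completed that line of work, and \cite{T-random} refined it to invariant measures. Da Costa \cite{Costa} studied Hopf surfaces and the complement of a line in the plane.

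The pattern for Theorem \ref{thm: main} comes from symbolic dynamics. Hochman and Meyerovitch \cite{HM} proved that the entropies of two-dimensional shifts of finite type are the non-negative right recursively enumerable numbers. The idea of realizing such a number as a frequency of tiles is theirs. Our task is to make holomorphic curves obey the rules of a tiling, when the only thing we may choose is a projective embedding.

The proof has three ingredients. First we show that, for any metric on $S$, the mean dimension is four times the largest energy density of the $\C P^1$-component of a Brody curve. Next we write a tiling as a meromorphic function with one pole in each square. The principal part at the pole records the tile, and two adjacent colors agree exactly when two principal parts cancel at the midpoint of the common edge.

Finally we build the metric. We surround the graphs of these functions by \textit{walls}, which a Brody curve can cross only slowly. By Liouville's theorem the $E$-component of a Brody curve has constant speed. Hence a curve which is fast somewhere is fast everywhere, and it can never break a rule of the tiling. A separate \textit{bottleneck} fixes the top speed exactly. These properties survive a small perturbation of the metric, so we can pass to a projective embedding.

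The holomorphic one-form on $S$ is essential in this argument. We do not determine $\rho(\C P^N)$, and we do not know whether a rational surface can have a non-computable mean dimension.

\section{Preliminaries}

\subsection{Mean dimension}

The references are \cite{Gromov, LW}. A continuous map from a compact metric space $(A,d)$ is an \textbf{$\varepsilon$-embedding} if all its fibers have diameter less than $\varepsilon$. We let $\widim_\varepsilon(A,d)$ be the least dimension of a finite polyhedron receiving an $\varepsilon$-embedding from $A$. We need one computation \cite[\S1.1.2]{Gromov}: if $B$ is the closed $r$-ball in a finite dimensional real normed space $V$, then
\begin{equation} \label{eq: width of ball}
 \widim_\varepsilon(B,\norm{\cdot})=\dim V\qquad(0<\varepsilon<r).
\end{equation}

Let $D_r(z)$ be the closed disk of radius $r$ about $z$, and $D_r:=D_r(0)$. On $\moduli=\moduli(Y,\omega)$ let $\dist(f_1,f_2)$ be the uniform distance over $D_1$, and set
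\[ \dist_L(f_1,f_2):=\sup_{z\in D_L}\dist\bigl(f_1(z+\cdot),f_2(z+\cdot)\bigr). \]
Then
\[ \dim(\moduli:\C)=\lim_{\varepsilon\to0}\lim_{L\to\infty}\frac{\widim_\varepsilon(\moduli,\dist_L)}{\pi L^2}. \]

\subsection{Curves in the surface $S$} \label{subsection: surface}

Set $\Lambda:=\Z+i\Z$ and let $\wp$ be its Weierstrass function. We identify $\C/\Lambda$ with $E$ by $u=\wp(t)/\varpi^2$ and $v=\wp'(t)/(2\varpi^3)$. Under this identification
\begin{equation} \label{eq: vector field}
 \frac1\varpi\frac{\partial}{\partial t}=2v\frac{\partial}{\partial u}+(3u^2-1)\frac{\partial}{\partial v}.
\end{equation}
The function $\wp$ has a double zero at $t_0:=(1+i)/2$, and no other zeros modulo $\Lambda$. We use $(t,w)$ as coordinates on $S$, and $d$ denotes the chordal distance on $\C P^1$, normalized to have diameter one.

By Liouville's theorem a holomorphic curve in $S$ with bounded derivative has the form
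\[ f(z)=(az+b,\,g(z)). \]
The letters $a,b,g$ always refer to this expression. If $a\neq0$, then $f$ parametrizes the graph of
\[ \gamma(t):=g\bigl((t-b)/a\bigr). \]

Let $\omega$ be a Hermitian form on $S$. For a bounded Borel set $\Omega\subset\C$ let $e(\Omega)$ be the supremum of $\int_\Omega|dg|^2dxdy$ over $f\in\moduli(S,\omega)$. The function $e$ is monotone, subadditive and translation invariant. By the Ornstein--Weiss lemma \cite[p.~336]{Gromov} we can define
\begin{equation} \label{eq: rho}
 \rho(S,\omega):=\lim_{L\to\infty}\frac{e(D_L)}{\pi L^2}=\lim_{L\to\infty}\frac{e([0,L]^2)}{L^2}=\inf_{L\in\mathbb N}\frac{e([0,L]^2)}{L^2}.
\end{equation}

Let $q_\omega(t,w)$ be the least squared $\omega$-length of a tangent vector at $(t,w)$ which projects to $\partial/\partial t$. It is a smooth function on $S$, and
\begin{equation} \label{eq: horizontal}
 |df|_\omega^2(z)\geq|a|^2q_\omega(f(z)).
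\end{equation}

\subsection{Tilings and algorithms}

A \textbf{tile set} is a finite set $\tiles$. Each tile $\tau\in\tiles$ has four integer colors $\mathrm{right}(\tau)$, $\mathrm{left}(\tau)$, $\mathrm{top}(\tau)$, $\mathrm{bottom}(\tau)$ and a weight $\wt(\tau)\in\{0,1\}$, and it is determined by these data. A configuration $\sigma\in\tiles^\Lambda$ \textbf{matches at $\mu\in\Lambda$} if
\[ \mathrm{right}(\sigma_\mu)=\mathrm{left}(\sigma_{\mu+1}),\qquad\mathrm{top}(\sigma_\mu)=\mathrm{bottom}(\sigma_{\mu+i}). \]
A \textbf{tiling} is a configuration which matches everywhere. Let $\Sigma$ be the compact set of tilings. If $\Sigma\neq\emptyset$, we set
\[ h(\tiles):=\lim_{L\to\infty}\frac1{L^2}\max_{\sigma\in\Sigma}\sum_{\mu\in\Lambda\cap[0,L)^2}\wt(\sigma_\mu). \]

We use two known theorems.

\begin{theorem}[Berger \cite{Berger}] \label{thm: Berger}
No algorithm decides whether $\Sigma\neq\emptyset$ for a given tile set. There is a tile set with $\Sigma\neq\emptyset$ such that no tiling has a non-zero period.
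\end{theorem}

\begin{theorem}[Aubrun--Sablik \cite{AS}, Durand--Romashchenko--Shen \cite{DRS}] \label{thm: simulation}
Let $A\subset\{0,1\}^\Z$ be the subshift defined by a list of forbidden words produced by an algorithm. There is a tile set for which $\{\wt\circ\sigma\mid\sigma\in\Sigma\}$ consists exactly of the arrays whose rows are all equal and belong to $A$.
\end{theorem}

\begin{lemma} \label{lemma: frequency}
Every right recursively enumerable $h\in[0,1]$ is equal to $h(\tiles)$ for some tile set with $\Sigma\neq\emptyset$.
\end{lemma}
\begin{proof}
Write $h=\inf h_j$, with rational $h_j$ listed by an algorithm. For all $j$ and $L$, forbid the words of length $L$ with more than $h_jL+1$ ones. The resulting subshift contains $(\lfloor(m+1)h\rfloor-\lfloor mh\rfloor)_{m\in\Z}$, whose words of length $L$ have at least $hL-1$ ones. Apply Theorem \ref{thm: simulation}.
\end{proof}

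A statement depending on finite data is \textbf{semi-decidable} if some algorithm halts exactly on the data for which it is true. We call a function of a curve \textbf{computable} if an algorithm finds its value to any accuracy from finitely many approximate values of the curve and a Lipschitz bound. By Cauchy's formula, $a$, $|dg|(0)$ and $\int_{[0,L]^2}|dg|^2dxdy$ are computable functions of $f$.

\begin{lemma} \label{lemma: semi-decidable}
Let $\omega=\Phi^*\omega_{\FS}$ come from a model, and let $a_0>0$ and $r$ be rational. Let $\mathcal A$ be one of the sets
\[ \moduli(S,\omega),\qquad\moduli(S,\omega)\cap\{|a|\leq a_0\},\qquad\moduli(S,\omega)\cap\{b\in\Lambda,\ |a|\geq a_0\}, \]
and let $G$ be a computable function on $\mathcal A$. The statement ``$G<r$ on $\mathcal A$'' is semi-decidable, uniformly in all the data.
\end{lemma}
\begin{proof}
This is the usual argument of effective compactness \cite{Weihrauch}. From $\Phi$ we can compute a Lipschitz bound for all Brody curves in the product metric. Record a curve by its values on $\Q(i)$, as a point of the compact product $S^{\Q(i)}$. A point of this product fails to come from a Brody curve exactly when one of the following occurs.
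\begin{itemize}
\item Two values violate the Lipschitz bound.
\item In a chart, a Riemann sum for the integral over a small rational triangle exceeds its a priori error, so that Morera's condition fails.
\item A Riemann sum for Cauchy's formula shows that $|df|_\omega>1$ at a rational point.
\end{itemize}
Each event is witnessed by finitely many approximate values. So are the violation of the extra conditions defining $\mathcal A$ and the inequality $G<r$. Hence we can list basic open sets whose union meets $\mathcal A$ in $\{G<r\}$ and contains the complement of $\mathcal A$. The statement holds if and only if finitely many of them cover $S^{\Q(i)}$, and we can search for such a cover.
\end{proof}

\section{Proof of the main theorem} \label{section: proof}

We deduce the three theorems from three propositions, which are proved in Sections \ref{section: formula}, \ref{section: code} and \ref{section: metric}. The first is the counterpart of (\ref{eq: known formula}) for $S$. It holds for every metric.

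\begin{proposition} \label{prop: formula}
Every Hermitian form $\omega$ on $S$ satisfies
\[ \dim(\moduli(S,\omega):\C)=4\rho(S,\omega). \]
\end{proposition}

The second proposition provides a way to read a tiling from a meromorphic function.

\begin{proposition} \label{prop: code}
An algorithm assigns to each tile set an integer $n\geq1$, a rational number $\delta>0$ and a computable function $G(\gamma)$ of holomorphic maps $\gamma:\C\to\C P^1$ with the following properties. Call $\gamma$ \textbf{readable} if $G(\gamma(\mu+\cdot))<\delta$ for all $\mu\in\Lambda$.

\noindent
(1) A readable $\gamma$ determines a tiling $\sigma\in\Sigma$, and this assignment commutes with translations by $\Lambda$.

\noindent
(2) If moreover $|d\gamma|\leq A$, then every square $\Omega\subset\C$ of side $L\geq1$, in any orientation, satisfies
\[ \int_\Omega|d\gamma|^2=n\sum_{\mu\in\Lambda\cap\Omega}\bigl(1+\wt(\sigma_\mu)\bigr)+O(L), \]
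with a constant depending only on $A$ and $\tiles$.
\end{proposition}

The third proposition is the core of the paper. For positive integers $M$, let $\mathcal L_M$ be the ample line bundle $\mathcal O_E(M\cdot0)\boxtimes\mathcal O(1)$ on $S$. It is defined over $\Q$.

\begin{proposition} \label{prop: metric}
Let $\tiles$ be a tile set with $\Sigma\neq\emptyset$, and let $0<\eta<1$. There are an integer $M$, a K\"ahler form $\omega_1\in c_1(\mathcal L_M)$ and a rational $a_0>0$ such that every Hermitian form $\omega$ sufficiently $C^2$-close to $\omega_1$ has the following properties.

\noindent
(1) $\rho(S,\omega)=n(1+h(\tiles))/Q$, where $Q$ is a critical value of $q_\omega$.

\noindent
(2) If $f\in\moduli(S,\omega)$ and $|a|\leq a_0$, then $|dg|^2\leq\eta\rho(S,\omega)$ everywhere.

\noindent
(3) If $f\in\moduli(S,\omega)$ and $|a|\geq a_0$, then $\gamma$ is readable.
\end{proposition}

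To obtain a model we use the theorem of Tian, Catlin and Zelditch \cite{Tian, Catlin, Zelditch}. It says that if $\omega_1\in c_1(\mathcal L)$ is K\"ahler, then there are bases of $H^0(S,\mathcal L^m)$ whose embeddings $\Phi_m$ satisfy $m^{-1}\Phi_m^*\omega_{\FS}\to\omega_1$ in $C^\infty$.

\begin{lemma} \label{lemma: model}
Let $\tiles$ and $\eta$ be as in Proposition \ref{prop: metric}. There is an embedding $\Phi$, given by a basis of some $H^0(S,\mathcal L_M^m)$ defined over $\Q(i)$, such that $\omega=\Phi^*\omega_{\FS}$ satisfies (1), (2) and (3) for some rational $a_0>0$. The number $\pi Q/\varpi^2$ is algebraic.
\end{lemma}
\begin{proof}
Take a large perfect square $m$. Bases defined over $\Q(i)$ are dense among all bases, so we can choose $\Phi$ such that $m^{-1}\Phi^*\omega_{\FS}$ satisfies (1), (2) and (3). Multiplying the metric by $m$ replaces each Brody curve $f(z)$ by $f(z/\sqrt m)$. The three properties persist, with $mQ$ and $a_0/\sqrt m$ in place of $Q$ and $a_0$.

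By (\ref{eq: vector field}), $\pi q_\omega/\varpi^2$ is a regular function, defined over $\Q$, on the real algebraic manifold underlying $S$. Its critical values form a semialgebraic set defined over $\Q$, which has measure zero by Sard's theorem. Such a set is finite and consists of algebraic numbers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Choose $\tiles$ with $h(\tiles)=h$ by Lemma \ref{lemma: frequency}, and let $X$ be the model of Lemma \ref{lemma: model} for $\eta=1/2$. Proposition \ref{prop: formula} gives $\dim(\moduli(X):\C)=4n(1+h)/Q$. This is (\ref{eq: main}) with $\alpha=4n\varpi^2/(\pi Q)$. The factor $\alpha\pi/\varpi^2$ is computable. So the mean dimension is not computable when $h$ is not.

Let $r>0$ be right recursively enumerable. Take a rational $r_0$ with $r/2<r_0<r$, and apply the above to $h:=r/r_0-1$. For the computable number $\lambda:=\varpi\sqrt{r_0/(\alpha\pi)}$ we get $\dim(\moduli_\lambda(X):\C)=r$.

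Conversely let $X$ be any model. By (\ref{eq: rho}), a rational number $r$ exceeds $\rho(S,\omega)$ if and only if $e([0,L]^2)<rL^2$ for some $L\in\mathbb N$. This is semi-decidable by Lemma \ref{lemma: semi-decidable}, so we can list all such $r$. Hence $4\lambda^2\rho(S,\omega)$ is right recursively enumerable for every computable $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: no estimate}]
Suppose an algorithm produces such a number $r=r(\Phi)$. Given a tile set, run through all embeddings $\Phi$ defined by bases as in Lemma \ref{lemma: model} and all rational $a_0,s>0$. Search for a triple satisfying the following conditions, where $\omega=\Phi^*\omega_{\FS}$.
\begin{enumerate}
\item[(i)] $4s^2<r(\Phi)$.
\item[(ii)] $|dg|(0)<s$ for all $f\in\moduli(S,\omega)$ with $|a|\leq a_0$.
\item[(iii)] $G(\gamma)<\delta$ for all $f\in\moduli(S,\omega)$ with $b=0$ and $|a|\geq a_0$.
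\end{enumerate}
These conditions are semi-decidable by Lemma \ref{lemma: semi-decidable}.

Suppose the search succeeds. Then $\rho(S,\omega)>s^2$ by (i) and Proposition \ref{prop: formula}. By (ii) and translation invariance, some Brody curve has $|a|>a_0$. Applying (iii) to its translates, we see that its $\gamma$ is readable. Thus $\Sigma\neq\emptyset$.

Conversely suppose $\Sigma\neq\emptyset$, and apply Lemma \ref{lemma: model} with $\eta<1/C$. Then $4\eta\rho(S,\omega)<r(\Phi)$, so any rational $s$ with $4\eta\rho(S,\omega)<4s^2<r(\Phi)$ completes a successful triple.

Therefore $\Sigma\neq\emptyset$ is semi-decidable. The statement $\Sigma=\emptyset$ is also semi-decidable, because it means that some finite square cannot be tiled. This contradicts Theorem \ref{thm: Berger}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: periodic}]
We may assume $\eta<1$. Apply Lemma \ref{lemma: model} to the aperiodic tile set of Theorem \ref{thm: Berger}. The mean dimension is positive by property (1). Let $f\in\moduli(S,\omega)$ have a period $c\neq0$. If $|a|\geq a_0$, then $\gamma$ is readable and has the non-zero period $ac\in\Lambda$. Its tiling has the same period, which is impossible. Hence $|dg|^2\leq\eta\rho(S,\omega)$.

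If $f$ is $\Gamma$-periodic, then $g:\C/\Gamma\to\C P^1$ therefore has degree $m\leq\eta\rho(S,\omega)\area(\C/\Gamma)$. By Riemann--Roch such maps form a manifold of real dimension at most $4m+2$. The number $a$ lies in a discrete set, and $b$ contributes two more parameters. Proposition \ref{prop: formula} now gives the inequality.
\end{proof}

\section{Mean dimension formula for the ruled surface} \label{section: formula}

Here we prove Proposition \ref{prop: formula}. Set $\moduli:=\moduli(S,\omega)$ and $\rho:=\rho(S,\omega)$. A \textbf{lift} of $g$ is an entire map $F:\C\to\C^2\setminus\{0\}$ with $g=[F]$. It satisfies
\begin{equation} \label{eq: lift}
 \Delta\log|F|=2\pi|dg|^2.
\end{equation}

\subsection{The upper bound}

This is the sampling argument of \cite{Eremenko, Gromov, T-moduli}. Take a lattice $\Gamma$ with $\area(\C/\Gamma)^{-1}>2\rho$. Let $g_1,g_2$ be the second components of two curves in $\moduli$, with lifts $F_1,F_2$. If $\det(F_1,F_2)$ does not vanish identically, then Jensen's formula and (\ref{eq: lift}) give
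\[ \int_1^r\#\{\text{zeros of }\det(F_1,F_2)\text{ in }D_s\}\,\frac{ds}s\leq2\int_1^re(D_s)\frac{ds}s+O(1). \]
So the determinant cannot vanish on a translate of $\Gamma$. In other words, $g$ is determined by its values on any translate of $\Gamma$.

Let $\varepsilon>0$. By compactness there is $R$ with the following property. If two curves in $\moduli$ have the same first component, and their second components agree on the part in $D_R$ of some translate of $\Gamma$, then their distance is less than $\varepsilon/2$. Hence
\[ f\mapsto\bigl(a,\ b\bmod\Lambda,\ g|_{\Gamma\cap D_{L+R}}\bigr) \]
is an $\varepsilon$-embedding for $\dist_L$. Its target is a polyhedron of dimension $4+2\#(\Gamma\cap D_{L+R})$. Thus $\dim(\moduli:\C)\leq2/\area(\C/\Gamma)$, and this bound can be taken arbitrarily close to $4\rho$.

\subsection{The lower bound}

The proof in \cite{MT} first glues rational curves to the given curve. For a general metric on $S$ this may destroy the Lipschitz bound, so we perturb the lift directly.

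Fix $0<\theta<1$ and a lattice $\Gamma$ with $\area(\C/\Gamma)=1/\theta$. Let $f$ be a curve with $|df|_\omega\leq1-\theta$, and let $F$ be a lift of $g$. For entire $\xi:\C\to\C^2$ set $\norm{\xi}:=\sup|\xi|/|F|$. When $\norm{\xi}<1$, define
\[ g_\xi:=[F+\xi],\qquad f_\xi:=(az+b,\,g_\xi). \]

\begin{lemma} \label{lemma: perturbation}
There are $0<\kappa<1/2$, $\varepsilon>0$ and $R>0$, depending only on $\omega$ and $\theta$, such that the following hold whenever $\norm{\xi},\norm{\xi'}\leq\kappa$.

\noindent
(1) $f_\xi\in\moduli$.

\noindent
(2) If $\xi=\xi'$ on $\Gamma\cap D_R(z_0)$ and $|\xi-\xi'|(z_0)\geq\kappa|F|(z_0)/2$, then $d(g_\xi,g_{\xi'})\geq\varepsilon$ at some point of $D_R(z_0)$.
\end{lemma}
\begin{proof}
By (\ref{eq: lift}), on any disk of radius two, $\log|F|$ is the sum of a harmonic function and a uniformly bounded one. Dividing $F,\xi,\xi'$ by the exponential of a holomorphic function, we can arrange that $\log|F|$ is uniformly bounded there. We call this \textit{normalizing} on the disk. Cauchy's estimate then shows that $f_\xi$ is $O(\kappa)$-close to $f$ in $C^1$. This gives (1) for small $\kappa$.

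Suppose (2) fails for $\varepsilon=1/j$ and $R=j$, for all $j$. Translate $z_0$ to the origin. We may assume that the corresponding translates of $\Gamma$ converge to a translate $\Gamma'$. The functions
\[ c_j:=\frac{\langle F_j+\xi_j',\,F_j+\xi_j\rangle}{|F_j+\xi_j|^2} \]
are bounded by $3$ and are unchanged by normalizing. So they are uniformly Lipschitz, and we may assume that they converge to a function $c$.

On any unit disk, a subsequence of the normalized $F_j+\xi_j$ and $F_j+\xi'_j$ converges to nowhere vanishing holomorphic maps $H$ and $H'$ with $[H]=[H']$. Then $H'=cH$. Therefore $c$ is entire and bounded, and it equals $1$ on $\Gamma'$. Hence $c\equiv1$. This contradicts the assumption at the origin, which gives $H(0)\neq H'(0)$.
\end{proof}

For large $L$, rescaling a nearly extremal Brody curve gives $f$ with
\[ |df|_\omega\leq1-\theta,\qquad\int_{D_L}|dg|^2dxdy\geq\bigl((1-\theta)^2\rho-\theta\bigr)\pi L^2. \]
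Below, $C$ denotes constants depending only on $\omega$. The function $1/d(\cdot,w)$ is integrable on $\C P^1$. Averaging over $w$, we find $w\in\C P^1$ with
\begin{equation} \label{eq: good value}
 \int_{\partial D_L}\frac{|dz|}{d(g,w)}\leq CL.
\end{equation}
Since $d(g,w)$ is uniformly Lipschitz, this implies $d(g,w)\geq e^{-CL}$ on $\partial D_L$.

Let $\ell$ be a linear combination of the two components of $F$ with $|\ell|/|F|=d(g,w)$. Let $\Pi$ be the monic polynomial whose zeros are those of $\ell$ in $D_L$, with multiplicity, and set $\nu:=\deg\Pi$. Green's formula for $\log(|\ell|/|F|)$, together with (\ref{eq: lift}) and (\ref{eq: good value}), gives
\[ \nu=\int_{D_L}|dg|^2dxdy+O(L). \]

Set $k:=\lceil L^{3/2}\rceil$ and $L':=(1+2\theta)L$. Let $V$ be the space of entire maps
\[ \xi=\ell P/\Pi\qquad(P\in\C[z]^2,\ \deg P\leq\nu-k) \]
which vanish on $\Gamma\cap D_{L'}$. Then
\begin{equation} \label{eq: dim V}
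 \dim_{\mathbb R}V\geq4\bigl(\nu-k-\#(\Gamma\cap D_{L'})\bigr).
\end{equation}
The map $P/\Pi$ has no poles in $|z|\geq L$ and vanishes to order at least $k$ at infinity. By the maximum principle, for $|z|\geq(1+\theta)L$,
\[ \frac{|\xi|}{|F|}(z)\leq\left|\frac P\Pi\right|(z)\leq(1+\theta)^{-k}e^{CL}\max_{\partial D_L}\frac{|\xi|}{|F|}. \]
For large $L$ the factor $(1+\theta)^{-k}e^{CL}$ is less than one. So $\norm{\xi}$ is finite and is attained in $D_{(1+\theta)L}$.

Let $\theta L\geq R$. By Lemma \ref{lemma: perturbation}, the map $\xi\mapsto f_\xi$ sends the $\kappa$-ball of $V$ continuously into $\moduli$, and $\norm{\xi-\xi'}\geq\kappa/2$ implies $\dist_{L'}(f_\xi,f_{\xi'})\geq\varepsilon$. Here we use on $S$ a distance which dominates $d$. By (\ref{eq: width of ball}) we get $\widim_\varepsilon(\moduli,\dist_{L'})\geq\dim_{\mathbb R}V$. Since $\varepsilon$ does not depend on $L$, (\ref{eq: dim V}) yields
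\[ \dim(\moduli:\C)\geq4\,\frac{(1-\theta)^2\rho-\theta}{(1+2\theta)^2}-4\theta. \]
Letting $\theta\to0$ completes the proof of Proposition \ref{prop: formula}.

\section{Writing tilings as meromorphic functions} \label{section: code}

In this section we prove Proposition \ref{prop: code} and a rigidity lemma. We use lattice sums of principal parts. Sums of this kind were used to produce Brody curves in \cite{T-random}.

For each tile $\tau$ let $I_\tau$ be the polynomial of degree at most three with
\begin{gather*}
 I_\tau(1)=\mathrm{right}(\tau),\qquad I_\tau(-1)=-\mathrm{left}(\tau),\\
 I_\tau(-i)=\mathrm{top}(\tau),\qquad I_\tau(i)=-\mathrm{bottom}(\tau).
\end{gather*}
Let $k$ be a large multiple of $4$, and set $n:=k+6$. Define
\[ R_\tau(t):=s^k\left(I_\tau(s)+(s^4-1)s^{n\,\wt(\tau)}\right),\qquad s=\frac1{2t}. \]
The values of $R_\tau$ at $1/2$, $-1/2$, $i/2$, $-i/2$ are $\mathrm{right}(\tau)$, $-\mathrm{left}(\tau)$, $\mathrm{top}(\tau)$, $-\mathrm{bottom}(\tau)$. The order of its pole is $n(1+\wt(\tau))-2$. So $R_\tau$ determines $\tau$. For $|t|\geq1/2$ we have $|R_\tau(t)|\leq C|2t|^{-k}$, with $C$ independent of $k$.

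For $\sigma\in\tiles^\Lambda$ set
\[ Z_\sigma(t):=\sum_{\mu\in\Lambda}R_{\sigma_\mu}(t-\mu). \]
At the points $1/2$ and $i/2$, all lattice points except two have $|2(t-\mu)|\geq\sqrt5$. At $t_0$, all of them have $|2(t-\mu)|\geq\sqrt2$. Hence we can compute a value of $k$ such that for all $\sigma$
\begin{equation} \label{eq: tails}
 \begin{gathered}
 \bigl|Z_\sigma(1/2)-\mathrm{right}(\sigma_0)+\mathrm{left}(\sigma_1)\bigr|\leq1/10,\\
 \bigl|Z_\sigma(i/2)-\mathrm{top}(\sigma_0)+\mathrm{bottom}(\sigma_i)\bigr|\leq1/10,\qquad|Z_\sigma(t_0)|\leq1/10.
 \end{gathered}
\end{equation}
We fix this $k$ and define
\[ \gamma_{\sigma,c}:=\wp\cdot(Z_\sigma+c)\qquad(\sigma\in\tiles^\Lambda,\ |c|\leq1/5). \]
This function has a pole of order $n(1+\wt(\sigma_\mu))$ at each $\mu\in\Lambda$ and no other poles. It vanishes to order at least two on $t_0+\Lambda$. As maps into $\C P^1$, the $\gamma_{\sigma,c}$ depend continuously on $(\sigma,c)$. They form a compact $\Lambda$-invariant family, so
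\[ A_0:=\sup_{\sigma,c,t}|d\gamma_{\sigma,c}|(t)<\infty. \]

\begin{proof}[Proof of Proposition \ref{prop: code}]
Let $\square$ be the closed unit square centered at $0$. The restriction of $\gamma_{\sigma,c}$ to $\square$ determines the principal part of $Z_\sigma$ at $0$, hence $\sigma_0$. By compactness there is a rational $0<\delta<1$ with the following two properties.
\begin{itemize}
\item If $\sigma_0\neq\sigma'_0$, then $\max_\square d(\gamma_{\sigma,c},\gamma_{\sigma',c'})>2\delta$.
\item $d(\gamma_{\sigma,c},\infty)>2\delta$ on $\partial\square$.
\end{itemize}
To any given accuracy only finitely many coordinates of $\sigma$ matter on a bounded set, by the explicit decay of $R_\tau$. So such a $\delta$ can be found by a search. For the same reason the function
\[ G(\gamma):=\min\Bigl\{\max_{D_2}d(\gamma,\gamma_{\sigma,c})\Bigm|\sigma\text{ matches at }0,\ |c|\leq1/5\Bigr\} \]
is computable. (If no $\sigma$ matches at $0$, set $G:=1$.)

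Let $\gamma$ be readable. For $\mu\in\Lambda$ choose $\gamma_{\sigma',c}$ within distance less than $\delta$ of $\gamma(\mu+\cdot)$ on $D_2$, with $\sigma'$ matching at $0$, and put $\sigma_\mu:=\sigma'_0$. By the first property of $\delta$ this is independent of the choice. Since $D_2$ contains $1+\square$ and $i+\square$, the same property gives $\sigma_{\mu+1}=\sigma'_1$ and $\sigma_{\mu+i}=\sigma'_i$. So $\sigma$ is a tiling, and (1) follows.

By the second property of $\delta$, the maps $\gamma(\mu+\cdot)$ and $\gamma_{\sigma',c}$ are homotopic on $\square$ through maps which avoid $\infty$ on $\partial\square$. Hence $\gamma$ has exactly $n(1+\wt(\sigma_\mu))$ poles in $\mu+\square$, and it is uniformly bounded on the edges of these squares. Let $\Omega'$ be the union of the squares $\mu+\square$ with $\mu\in\Lambda\cap\Omega$. Green's formula gives
\[ \int_{\Omega'}|d\gamma|^2=\#\{\text{poles in }\Omega'\}+\frac1{4\pi}\int_{\partial\Omega'}\frac{\partial}{\partial\nu}\log(1+|\gamma|^2)\,|dt|, \]
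where $\partial/\partial\nu$ is the outward normal derivative. The last term is $O(L)$, and $\Omega$ and $\Omega'$ differ by a set of area $O(L)$. This proves (2).
\end{proof}

Suppose now that $\Sigma\neq\emptyset$. Let $K\subset S$ be the union of the graphs of the functions $\gamma_{\sigma,0}$ with $\sigma\in\Sigma$. It is compact, being a continuous image of $\Sigma\times\square$. Its fiber over $t$ is a bounded subset of $\C$ if $t\notin\Lambda$, and is $\{\infty\}$ if $t\in\Lambda$. Its fiber over $t_0$ is $\{0\}$. These graphs cross each other in a complicated way. The next lemma shows that a holomorphic curve in $K$ still cannot break the rules.

\begin{lemma} \label{lemma: rigidity}
Let $f$ be a non-constant holomorphic curve with bounded derivative and $f(\C)\subset K$. Then $a\neq0$ and $\gamma=\gamma_{\sigma,c}$ for some $\sigma\in\Sigma$ and $|c|\leq1/5$.
\end{lemma}
\begin{proof}
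If $a=0$, then $g$ takes values in a fiber of $K$ and is constant by Liouville's theorem. So $a\neq0$. Set $Z:=\gamma/\wp$. For each $t\notin\Lambda\cup(t_0+\Lambda)$ there is a tiling $\sigma^t$ with
\begin{equation} \label{eq: pointwise}
 Z(t)=Z_{\sigma^t}(t).
\end{equation}
The functions $Z_\sigma$ are uniformly bounded outside the disks $D_{1/4}(\mu)$. So $Z$ is holomorphic and bounded there, and $|Z(t_0)|\leq1/10$ by (\ref{eq: tails}) and continuity.

In $D_{1/4}(\mu)$ the differences $Z_\sigma-R_{\sigma_\mu}(\cdot-\mu)$ are uniformly bounded. So $Z$ has no poles outside $\Lambda$. As $\tiles$ is finite, (\ref{eq: pointwise}) shows that there is a tile $\sigma_\mu$ for which $Z-R_{\sigma_\mu}(\cdot-\mu)$ is bounded along a sequence tending to $\mu$. This meromorphic function then has no pole at $\mu$. We have defined a configuration $\sigma\in\tiles^\Lambda$ such that $Z-Z_\sigma$ is entire. It is bounded by the maximum principle, hence a constant $c$. Evaluating at $t_0$ gives $|c|\leq1/5$.

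At $t=\mu+1/2$, (\ref{eq: pointwise}) and (\ref{eq: tails}) give $|Z(t)|\leq1/10$, because $\sigma^t$ is a tiling. Therefore
\[ |\mathrm{right}(\sigma_\mu)-\mathrm{left}(\sigma_{\mu+1})|\leq\frac1{10}+\frac15+\frac1{10}<1. \]
Colors are integers, so these two are equal. The same argument at $\mu+i/2$ shows that $\sigma$ is a tiling.
\end{proof}

\section{Construction of the metric} \label{section: metric}

It remains to prove Proposition \ref{prop: metric}. Subsection \ref{subsection: walls} builds the walls and Subsection \ref{subsection: bottleneck} the bottleneck. We combine them in Subsection \ref{subsection: conclusion}.

\subsection{Walls} \label{subsection: walls}

A K\"ahler form cannot be large on a whole open set unless its cohomology class is large. However, the Brody condition concerns a supremum, so it is enough to make the form large on many thin layers. We do this with a rapidly oscillating potential, in the spirit of Nash's corrugations \cite{Nash}.

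\begin{lemma} \label{lemma: walls}
Let $(Y,\omega_0)$ be a compact K\"ahler manifold, and let $V,U\subset Y$ be open sets with $\overline V\subset U$. Let $0<\varepsilon\leq1/2$ and $\zeta>0$. There is a K\"ahler form $\omega_1=\omega_0+dd^c\psi$ with the following properties.

\noindent
(1) $\omega_1=\omega_0$ on $V$, and $\omega_1\geq(1-\varepsilon)\omega_0$ on $Y$.

\noindent
(2) If $f:\C\to Y$ is holomorphic and $|df|_{\omega_1}\leq2$, then $|df|_{\omega_0}\leq\zeta$ at every point where $f\notin U$.
\end{lemma}
\begin{proof}
Choose smooth real functions $\phi_1,\dots,\phi_m$ whose differentials span every cotangent space. Set $\alpha_j:=\frac i{2\pi}\partial\phi_j\wedge\bar\partial\phi_j\geq0$. After scaling we may assume $\sum\alpha_j\leq\omega_0$. For holomorphic $f$,
\[ f^*\alpha_j=\frac1{4\pi}|\nabla(\phi_j\circ f)|^2dxdy. \]
Choose a smooth $\chi:Y\to[0,1]$ which vanishes on $V$ and equals $1$ near $Y\setminus U$.

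The curves with $|df|_{\omega_0}\leq3$ form a compact translation invariant family, so their second derivatives are uniformly bounded. Hence there are $c,r>0$ with the following property. If such a curve has $f(z_0)\notin U$ and $|df|_{\omega_0}(z_0)>\zeta$, then for some $j$
\begin{equation} \label{eq: crossing}
 \chi\circ f=1\ \text{ and }\ |\nabla(\phi_j\circ f)|\geq c\quad\text{on }D_r(z_0),
\end{equation}
and $\phi_j\circ f(D_r(z_0))$ contains an interval of length $cr$.

Take $B>16\pi/c^2$ and a smooth $1$-periodic function $\beta$ with $\beta''\geq-\varepsilon/2$ and $\beta''(0)=B$. For $0<\kappa<cr$ set
\[ \psi:=\kappa^2\chi\sum_j\beta(\phi_j/\kappa). \]
Then
\[ dd^c\psi=\chi\sum_j\beta''(\phi_j/\kappa)\,\alpha_j+O(\kappa). \]
For small $\kappa$ this gives (1). It also gives $\omega_1\geq B\alpha_j$ at the points where $\chi=1$ and $\phi_j\in\kappa\Z$.

If $|df|_{\omega_1}\leq2$, then $|df|_{\omega_0}\leq3$. If (2) failed at $z_0$, then $\phi_j\circ f$ would take a value in $\kappa\Z$ somewhere in $D_r(z_0)$. At that point (\ref{eq: crossing}) gives $|df|^2_{\omega_1}\geq Bc^2/(4\pi)>4$, a contradiction.
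\end{proof}

\subsection{The bottleneck} \label{subsection: bottleneck}

Let $dA:=\frac i2dt\wedge d\bar t$. Choose a smooth function $\varphi>0$ on $E$ with $\int\varphi\,dA=1$ which attains its maximum only at $t_0$, and non-degenerately. Choose a smooth function $\varphi_1$ on $E$ equal to $|t-t_0|^2$ near $t_0$, and set $\varphi_2(w):=|w|^2/(1+|w|^2)$. Fix $\varepsilon_0>0$ so small that
\[ \omega_0:=M\varphi\,dA+\omega_{\FS}+\varepsilon_0\,dd^c(\varphi_1\varphi_2) \]
is positive for $M=1$. Then $\omega_0$ is a K\"ahler form in $c_1(\mathcal L_M)$ for every integer $M\geq1$. Put $Q_0:=M\varphi(t_0)$.

The mixed terms of $\omega_0$ vanish on the fiber over $t_0$, and they are $O(|t-t_0||w|)$ near $(t_0,0)$. Therefore
\begin{align}
 q_{\omega_0}(t_0,w)&=Q_0+\frac{\varepsilon_0}\pi\varphi_2(w)\qquad(w\in\C P^1),\label{eq: fiber}\\
 q_{\omega_0}(t,w)&=M\varphi(t)+\frac{\varepsilon_0}\pi|w|^2+O(|t-t_0|^4+|w|^4).\label{eq: saddle}
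\end{align}
So $(t_0,0)$ is a non-degenerate saddle point of $q_{\omega_0}$.

For a holomorphic $\gamma:\C\to\C P^1$ and a Hermitian form $\omega$, let $J_{\omega,\gamma}\,dA$ be the pull-back of $\omega$ by $t\mapsto(t,\gamma(t))$. For $\sigma\in\Sigma$ and $\gamma=\gamma_{\sigma,0}$, the difference $J_{\omega_0,\gamma}-M\varphi$ is independent of $M$ and is bounded in $C^2$ uniformly in $\sigma$. We fix a small disk $\mathbb D$ about $t_0$ on which $\varphi$ has negative definite Hessian. Then we fix $M$ so large that for all these $\gamma$
\begin{equation} \label{eq: concave}
 \mathrm{Hess}\,J_{\omega_0,\gamma}\leq-I\ \text{ on }\mathbb D+\Lambda,\qquad J_{\omega_0,\gamma}\leq Q_0-1\ \text{ elsewhere}.
\end{equation}

\begin{lemma} \label{lemma: bottleneck}
Let $\omega_1$ be a K\"ahler form which equals $\omega_0$ on a neighborhood $V$ of $K$ and satisfies $q_{\omega_1}(t_0,w)>Q_0$ for all $w\neq0$. If $\omega$ is sufficiently $C^2$-close to $\omega_1$, then $q_\omega$ has a critical value $Q\leq2Q_0$ with the following properties.

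\noindent
(1) Every $f\in\moduli(S,\omega)$ has $|a|^2\leq1/Q$.

\noindent
(2) For every $\sigma\in\Sigma$ there is a readable $\gamma$ with tiling $\sigma$ and $J_{\omega,\gamma}\leq Q$ everywhere.
\end{lemma}
\begin{proof}
Since $(t_0,0)\in K$, (\ref{eq: saddle}) holds for $\omega_1$. So $q_\omega$ has a critical point $(t_*,w_*)$ which tends to $(t_0,0)$ as $\omega\to\omega_1$. Let $Q$ be its value.

The function $q_\omega(t_*,\cdot)$ on $\C P^1$ is $C^2$-close to $q_{\omega_1}(t_0,\cdot)$. Hence it attains its minimum in a small disk about $0$ on which it is strictly convex. The minimum point must be $w_*$, so $q_\omega(t_*,\cdot)\geq Q$. A curve with $a\neq0$ meets the fiber over $t_*$, and (\ref{eq: horizontal}) gives (1).

Near $(t_0,0)$, the squared $\omega$-length of $\partial/\partial t+p\,\partial/\partial w$ can be written as
\begin{equation} \label{eq: square}
 q_\omega(t,w)+\varrho(t,w)\,|p-p(t,w)|^2
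\end{equation}
with smooth functions $\varrho>0$ and $p(t,w)$. Set $p_*:=p(t_*,w_*)$. It tends to $0$ as $\omega\to\omega_1$. With $t':=t-t_*+t_0$ define
\[ \gamma(t):=w_*+p_*\frac{\wp'(t')}{\wp''(t_0)}+\gamma_{\sigma,0}(t'). \]
Then $\gamma=w_*$ and $\gamma'=p_*$ at every point of $t_*+\Lambda$. The pole of $\wp'$ has lower order than those of $\gamma_{\sigma,0}$. So, as $\omega\to\omega_1$, the map $\gamma:\C\to\C P^1$ tends to $\gamma_{\sigma,0}$ with all derivatives, uniformly in $t$ and $\sigma$. In particular $\gamma$ is readable with tiling $\sigma$, its graph lies in $V$, and $J_{\omega,\gamma}$ is $C^2$-close to $J_{\omega_0,\gamma_{\sigma,0}}$.

The function (\ref{eq: square}) of $(t,w,p)$ is critical at $(t_*,w_*,p_*)$. Hence each point of $t_*+\Lambda$ is a critical point of $J_{\omega,\gamma}$, with value $Q$. By (\ref{eq: concave}), $J_{\omega,\gamma}$ is concave on each disk of $\mathbb D+\Lambda$ and is less than $Q$ elsewhere. This proves (2).
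\end{proof}

\subsection{Proof of Proposition \ref{prop: metric}} \label{subsection: conclusion}

Define $s>0$ by $s^2=\eta n/(2Q_0)$, and take a rational $a_0$ with $0<a_0<s/A_0$. Let $U_j$ be the open $1/j$-neighborhood of $K$.

\begin{lemma} \label{lemma: dichotomy}
There is $j$ with the following property. Let $f:\C\to S$ be holomorphic with $|df|_{\omega_0}\leq3$, and suppose $|df|_{\omega_0}\leq1/j$ wherever $f\notin U_j$. If $|a|\leq a_0$, then $|dg|<s$ everywhere. If $|a|\geq a_0$, then $\gamma$ is readable.
\end{lemma}
\begin{proof}
Suppose $f_j$ satisfies the hypothesis with index $j$, and $f_j\to f$ along a subsequence. Then $df=0$ on the open set $f^{-1}(S\setminus K)$. If $f$ is not constant, this set is empty, and Lemma \ref{lemma: rigidity} applies to $f$.

Suppose the first assertion fails for infinitely many $j$. After translation we have $|a_j|\leq a_0$ and $|dg_j|(0)\geq s$. A limit is non-constant, so its $\gamma$ is some $\gamma_{\sigma,c}$. Then $s\leq|dg|(0)\leq a_0A_0<s$, a contradiction.

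Suppose the second assertion fails for infinitely many $j$. After translation we have $b_j=0$, $|a_j|\geq a_0$ and $G(\gamma_j)\geq\delta$. A limit is again non-constant. So a subsequence of $\gamma_j$ converges uniformly on $D_2$ to some $\gamma_{\sigma,c}$ with $\sigma\in\Sigma$. Along it $G(\gamma_j)\to0$, a contradiction.
\end{proof}

Fix this $j$, and set $U:=U_j$ and $V:=U_{2j}$. Since $(t_0,0)\in V$, (\ref{eq: fiber}) allows us to choose $0<\varepsilon\leq1/2$ with
\[ (1-\varepsilon)\,q_{\omega_0}(t_0,w)>Q_0\qquad\text{whenever }(t_0,w)\notin V. \]
Let $\omega_1\in c_1(\mathcal L_M)$ be the form given by Lemma \ref{lemma: walls} with $\zeta=1/j$. It satisfies the hypothesis of Lemma \ref{lemma: bottleneck}. Let $\omega$ be so close to $\omega_1$ that this lemma applies and $\omega\geq\omega_1/4$. Every $f\in\moduli(S,\omega)$ has $|df|_{\omega_1}\leq2$, so it satisfies the hypothesis of Lemma \ref{lemma: dichotomy}. This proves (3). It also shows that
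\begin{equation} \label{eq: slow}
 |a|\leq a_0\quad\Longrightarrow\quad|dg|^2<s^2\leq\eta n/Q.
\end{equation}

We now compute $\rho(S,\omega)$. Set $h:=h(\tiles)$ and $a_*:=Q^{-1/2}$. For each tiling $\sigma$, Lemma \ref{lemma: bottleneck} (2) provides a Brody curve $z\mapsto(a_*z,\gamma(a_*z))$. The integral of its $|dg|^2$ over $[0,L]^2$ equals the integral of $|d\gamma|^2$ over $[0,a_*L]^2$. Choosing the best $\sigma$ for each $L$ and using Proposition \ref{prop: code} (2), we get
\[ \rho(S,\omega)\geq n(1+h)/Q. \]
Together with (\ref{eq: slow}), this proves (2).

For the reverse inequality take $f\in\moduli(S,\omega)$. If $|a|\leq a_0$, then $\int_{[0,L]^2}|dg|^2\leq nL^2/Q$ by (\ref{eq: slow}). Otherwise $\gamma$ is readable, $|d\gamma|$ is bounded independently of $f$, and $a_0\leq|a|\leq Q^{-1/2}$ by Lemma \ref{lemma: bottleneck} (1). Subdivide the square $b+a[0,L]^2$, up to a boundary layer, into large squares with sides parallel to the axes. By the definition of $h$, its total weight in any tiling is at most $(h+o(1))|a|^2L^2$. Proposition \ref{prop: code} (2) then gives
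\[ \int_{[0,L]^2}|dg|^2dxdy=\int_{b+a[0,L]^2}|d\gamma|^2\leq\frac{n(1+h)+o(1)}{Q}\,L^2, \]
uniformly in $f$. Hence $\rho(S,\omega)=n(1+h)/Q$. This is (1), and the proof of Proposition \ref{prop: metric} is complete.

\begin{thebibliography}{99}

\bibitem{AS} N.~Aubrun, M.~Sablik, Simulation of effective subshifts by two-dimensional subshifts of finite type, Acta Appl. Math. \textbf{126} (2013) 35--63.

\bibitem{Berger} R.~Berger, The undecidability of the domino problem, Mem. Amer. Math. Soc. \textbf{66} (1966).

\bibitem{Brody} R.~Brody, Compact manifolds and hyperbolicity, Trans. Amer. Math. Soc. \textbf{235} (1978) 213--219.

\bibitem{Catlin} D.~Catlin, The Bergman kernel and a theorem of Tian, in: Analysis and geometry in several complex variables (Katata, 1997), Birkh\"auser, 1999, 1--23.

\bibitem{Costa} B.~F.~P.~da Costa, Deux exemples sur la dimension moyenne d'un espace de courbes de Brody, arXiv:1110.6082.

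\bibitem{DRS} B.~Durand, A.~Romashchenko, A.~Shen, Fixed-point tile sets and their applications, J. Comput. System Sci. \textbf{78} (2012) 731--764.

\bibitem{Eremenko} A.~Eremenko, Normal holomorphic curves from parabolic regions to projective spaces, arXiv:0710.1281.

\bibitem{Gromov} M.~Gromov, Topological invariants of dynamical systems and spaces of holomorphic maps: I, Math. Phys. Anal. Geom. \textbf{2} (1999) 323--415.

\bibitem{HM} M.~Hochman, T.~Meyerovitch, A characterization of the entropies of multidimensional shifts of finite type, Ann. of Math. \textbf{171} (2010) 2011--2038.

\bibitem{LW} E.~Lindenstrauss, B.~Weiss, Mean topological dimension, Israel J. Math. \textbf{115} (2000) 1--24.

\bibitem{MT} S.~Matsuo, M.~Tsukamoto, Brody curves and mean dimension, J. Amer. Math. Soc. \textbf{28} (2015) 159--182.

\bibitem{Nash} J.~Nash, $C^1$ isometric imbeddings, Ann. of Math. \textbf{60} (1954) 383--396.

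\bibitem{Tian} G.~Tian, On a set of polarized K\"ahler metrics on algebraic manifolds, J. Differential Geom. \textbf{32} (1990) 99--130.

\bibitem{T-moduli} M.~Tsukamoto, Moduli space of Brody curves, energy and mean dimension, Nagoya Math. J. \textbf{192} (2008) 27--58.

\bibitem{T-deformation} M.~Tsukamoto, Deformation of Brody curves and mean dimension, Ergodic Theory Dynam. Systems \textbf{29} (2009) 1641--1657.

\bibitem{T-formula} M.~Tsukamoto, Mean dimension of the dynamical system of Brody curves, Invent. Math. \textbf{211} (2018) 935--968.

\bibitem{T-random} M.~Tsukamoto, Rate distortion dimension of random Brody curves, arXiv:2403.11442.

\bibitem{Weihrauch} K.~Weihrauch, Computable analysis, Springer, 2000.

\bibitem{Zelditch} S.~Zelditch, Szeg\H{o} kernels and a theorem of Tian, Internat. Math. Res. Notices (1998), no.~6, 317--331.

\end{thebibliography}

\end{document}
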